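\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tD}{\widetilde{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Local proper scoring rules and concave kernels\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local scoring rule of order $k$ evaluates a density forecast by its derivatives up to order $k$ at the observation. We characterize the continuous local proper scoring rules of order two on $\R^d$: each is a nonnegative multiple of the logarithmic score plus a score generated by a pointwise concave kernel. This sharpens a theorem of Ehm and Gneiting for $d=1$ and solves a problem posed by Ehm for $d>1$. We then determine how far the description extends. It covers all proper scores if and only if $k\le3$. It covers all proper scores that ignore the normalizing constant if and only if $k\le3$, or $d=1$ and $k\le5$. In sufficiently high dimension and order, propriety of polynomial scores is undecidable.
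\end{abstract}

\section{Introduction}

A forecaster who issues a probability density $q$ for an unknown quantity should have no reason to misreport her beliefs. Suppose that she incurs the loss $S(x,q)$ when $x$ is observed, and let $S(p,q)$ denote her expected loss under the density $p$. The scoring rule $S$ is proper if $S(p,p)\le S(p,q)$ for all $p$ and $q$, and strictly proper if equality forces $p=q$ [Gneiting and Raftery (2007)].

We study rules on $\R^d$ that involve only finitely many derivatives of $q$ at $x$. The standard examples are the logarithmic score, $-\ln q(x)$, which is essentially the only proper rule of order zero [Bernardo (1979)], and the score of Hyv\"arinen (2005),
\[
|\nabla\ln q(x)|^2+2\Delta\ln q(x).
\]
The latter has order two and is homogeneous, that is, unchanged when $q$ is multiplied by a constant. Both are strictly proper.

On the real line, Parry, Dawid and Lauritzen (2012) find the smooth local scores of any order for which truthful reporting is a stationary point of the expected loss. Up to a multiple of the logarithmic score, these are generated by kernels, and concavity of the kernel is sufficient for propriety if boundary terms vanish. Ehm and Gneiting (2012) characterize the proper $C^4$ scores of order two on the line by the concavity of an integral functional. They ask what this condition means for the kernel, and whether it fixes the sign of the logarithmic term. Multivariate scores are constructed by Ehm (2011) and Parry (2016), and they underlie generalized score matching [see, e.g., Shetty, Mahajan and Seelamantula (2026)]. Ehm (2011) states their characterization at order two as an open problem.

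We solve this problem, for scores that are merely continuous, by showing that pointwise concavity is necessary as well as sufficient. It is then natural to expect that concave kernels account for the local proper scores of all orders. We decide this for every dimension and order. The expectation is correct in just one further case, that of homogeneous scores of order four on the line. Moreover, no effective criterion can replace it in general.

Section~\ref{sec:rules} fixes the setting, and Section~\ref{sec:main} states the results and relates them to earlier work. The characterization at order two is proved in Section~\ref{sec:proof}. Section~\ref{sec:rest} treats the higher orders, and Section~\ref{sec:disc} lists the questions that remain.

\section{Local proper scoring rules}\label{sec:rules}

Smooth means $C^\infty$, and $f^{(\alpha)}$ is the partial derivative of a function on $\R^d$ for the multi-index $\alpha$. Let $\cC$ be the cone of the smooth, strictly positive functions on $\R^d$.

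\begin{definition}
The class $\cP$ consists of the probability densities $p\in\cC$ such that $|x|^mp(x)\to0$ as $|x|\to\infty$ for every $m$, and each $(\ln p)^{(\alpha)}$ grows at most polynomially.
\end{definition}

Members of $\cP$ can be produced by \emph{gluing}. If $B,B^*$ are disjoint closed balls and $p,p^*\in\cC$ satisfy $\int_Bp+\int_{B^*}p^*<1$, then cutoff functions yield a member of $\cP$ with Gaussian tails that equals $p$ on $B$ and $p^*$ on $B^*$.

\begin{definition}
The class $\cS_k$ of the \emph{scores of order $k$} consists of the continuous real functions $s(x,(y_\alpha)_{|\alpha|\le k})$ of at most polynomial growth. We write
\[
s[q](x)=s\bigl(x,((\ln q)^{(\alpha)}(x))_{|\alpha|\le k}\bigr),\qquad S(p,q)=\int p\,s[q].
\]
A score is \emph{homogeneous} if it does not depend on $y_0$. Propriety is relative to $\cP$.
\end{definition}

Thus order $k$ means order at most $k$. Let $r_\alpha$ stand for $p^{(\alpha)}/p$. The variables $y_\alpha$ and $r_\alpha$, $1\le|\alpha|\le m$, are polynomials in one another, so a homogeneous score is also a function of $(x,r)$. Every value of these variables is attained at any given $x$ by the exponential of a polynomial. With $\pd_\alpha=\pd/\pd r_\alpha$, the total derivative with respect to $x_i$ is
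\[
D_i=\pd_{x_i}+\sum_{|\alpha|\ge1}(r_{\alpha+e_i}-r_{e_i}r_\alpha)\,\pd_\alpha .
\]
For a smooth function $K(x,r)$ put
\begin{equation}\label{eq:T}
TK=K+\sum_{|\alpha|\ge1}\{(-D)^\alpha-r_\alpha\}\,\pd_\alpha K .
\end{equation}
This is the gradient of the functional $\int pK[p]$. Indeed, if $p\in\cC$, $h\in C_c^\infty$ and $p_t=p+th$, partial integration gives
\begin{equation}\label{eq:grad}
\frac{d}{dt}\int\bigl(p_tK[p_t]-pK[p]\bigr)\Big|_{t=0}=\int h\,(TK)[p].
\end{equation}
The operator $T$ is linear with polynomial coefficients, and so it acts on distributions in the sense of Schwartz. The word distribution has only this meaning below.

\begin{definition}
A \emph{kernel of order $m$} is a distribution $K$ in the variables $x$ and $r_\alpha$, $1\le|\alpha|\le m$. Its Hessian form is $HK(\xi,\eta)=\sum\xi_\alpha\eta_\beta\,\pd_\alpha\pd_\beta K$, and $HK(\xi)=HK(\xi,\xi)$. The kernel is \emph{concave} if $HK(\xi)\le0$ for every constant vector $\xi$. A score $s$ \emph{has a concave kernel} if $s=cy_0+TK$ for a constant $c\le0$ and a concave kernel $K$ of some order.
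\end{definition}

For continuous $K$, concavity is ordinary concavity in $r$ for each $x$. Many kernels generate the same score, and the definition asks only that one of them be concave.

\section{Characterization of the local proper scores}\label{sec:main}

\subsection{Main results}

Write $z$ and $Z$ for the arguments that represent the gradient and the Hessian of $\ln p$.

\begin{definition}
The class $\cK$ consists of the functions $K(x,z)$ on $\R^d\times\R^d$, twice differentiable in $z$, for which $K$, $\nabla_zK$, $\nabla_z^2K$ and the distributional divergence $\dv_x\nabla_zK$ are continuous and of at most polynomial growth.
\end{definition}

\begin{theorem}\label{th:two}
Let $d\ge1$ and $k\le3$.
\begin{enumerate}
\item[(a)] A score $s\in\cS_k$ is proper if and only if
\begin{equation}\label{eq:s}
s=cy_0+K-z\cdot\nabla_zK-\dv_x\nabla_zK-\tr(Z\,\nabla_z^2K),
\end{equation}
where $c\le0$, $K\in\cK$, and $K(x,\cdot)$ is concave for every $x$.
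\item[(b)] Such a score is strictly proper if $c<0$, or if $K(x,\cdot)$ is strictly concave for a dense set of $x$. For $d=1$, it is strictly proper if and only if $c<0$ or $\pd_z^2K<0$ on a dense subset of $\R^2$.
\end{enumerate}
\end{theorem}

The kernel can be read off from the score by formula \eqref{eq:K} below. The next result gives the exact range in which concave kernels describe propriety.

\begin{theorem}\label{th:range}
Let $d\ge1$ and $k\ge0$.
\begin{enumerate}
\item[(a)] Every score in $\cS_k$ that has a concave kernel is proper.
\item[(b)] Every proper score in $\cS_k$ has a concave kernel if and only if $k\le3$.
\item[(c)] Every homogeneous proper score in $\cS_k$ has a concave kernel if and only if $k\le3$, or $d=1$ and $k\le5$.
\end{enumerate}
Outside the ranges in (b) and (c) there are strictly proper polynomial counterexamples.
\end{theorem}

For polynomial scores with rational coefficients, the criterion of Theorem~\ref{th:two}(a) can be checked by the algorithm of Tarski (1951). It has no effective counterpart in general.

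\begin{theorem}\label{th:undec}
There exist $d$ and $k$ such that no algorithm decides whether a given homogeneous score in $\cS_k$ that is a polynomial with rational coefficients is proper.
\end{theorem}

The following properties hold in every dimension and order.

\begin{proposition}\label{pr:all}
If $s\in\cS_k$ is proper, then $s=cy_0+s_0$, where $c\le0$ and $s_0$ is homogeneous. If $k$ is odd, then $s\in\cS_{k-1}$.
\end{proposition}

\subsection{Remarks}

\begin{remark}[Earlier work]
The form \eqref{eq:T}, the sufficiency of concavity, and the reduction of the order of a kernel by total derivatives are due to Parry, Dawid and Lauritzen (2012). So is Proposition~\ref{pr:all} for smooth scores on the line, apart from the sign of $c$. Our proof of Lemma~\ref{le:log} adapts their comparison of two separate locations. Sufficiency in Theorem~\ref{th:two} and identity \eqref{eq:breg} are given by Ehm (2011) for $C^2$ kernels. The new part of that theorem is necessity.

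For $d=1$, Theorem~\ref{th:two} replaces the functional condition in Theorem~3.2 of Ehm and Gneiting (2012) by a pointwise one. It closes the smoothness gap noted in their Remark~3.6 and answers the questions in their Remark~3.10. The theorem also holds relative to their class of densities and that of Ehm (2011), because both contain $\cP$, and \eqref{eq:breg} uses only two derivatives of the densities.
\end{remark}

\begin{remark}[Borrowed ideas]
The symmetry in Lemma~\ref{le:var} is the Helmholtz condition [Olver (1993), Chapter~5]. The function $w$ in Section~\ref{sec:four} is a storage function in the sense of Willems (1972), up to sign. Example~\ref{ex:six} is modeled on stable switched systems that have no quadratic Lyapunov function [Dayawansa and Martin (1999)]. For the gap between convex integrals and convex integrands in other settings, see Dacorogna (1987) and Kim and Yan (2023). Hatami and Norine (2011) use Hilbert's tenth problem to show that another class of inequalities is undecidable.
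\end{remark}

\begin{remark}
On the line, stationarity alone forces a score of order two to be affine in $Z$. This fails for $d>1$. In the plane, the kernel $\det Z$ generates the score $3\det Z+z^\top(\operatorname{cof}Z)z$, which has order two and makes truthful reporting stationary. The second variation is needed to exclude such terms.
\end{remark}

\begin{remark}
Admitting distributions of arbitrary order as kernels strengthens the negative statements in Theorem~\ref{th:range}. Among the existence statements, we use this freedom only for $d=1$ and $k\in\{4,5\}$. There we do not claim that the concave kernel is always a function. The proof does give a continuous kernel if the score is smooth and does not depend on $x$.
\end{remark}

\section{Proof of Theorem \ref{th:two}}\label{sec:proof}

We first remove the constraint that densities integrate to one. The resulting condition survives a smoothing of the score, after which we may differentiate. Proposition~\ref{pr:all} and Theorem~\ref{th:range}(a) are obtained along the way.

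A \emph{patch} is a pair $(p,h)$ with $h\in C_c^\infty$ and $p,p+h\in\cC$. We write $p_t=p+th$.

\subsection{Linear dependence on $y_0$}

\begin{lemma}\label{le:log}
If $s\in\cS_k$ is proper, there is a constant $c$ such that $s-cy_0$ is homogeneous and, for every patch,
\begin{equation}\label{eq:F}
F(t):=\int\bigl(p_ts[p_t]-ps[p]\bigr)=\int_0^t\!\!\int h\,(s[p_\tau]+c)\,dx\,d\tau\qquad(0\le t\le1).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Theta(p,h)=F(1)-\int_0^1\int h\,s[p_\tau]\,dx\,d\tau$. This quantity is additive over perturbations with disjoint supports, and
\begin{equation}\label{eq:cocycle}
\Theta(p,(t+\tau)h)=\Theta(p,th)+\Theta(p_t,\tau h).
\end{equation}
If $p\in\cP$ and $\int h=0$, propriety gives
\[
\tau\int h\,s[p_{t+\tau}]\le F(t+\tau)-F(t)\le\tau\int h\,s[p_t].
\]
Since $s$ is continuous, $\Theta(p,h)=0$ in this case.

Call a patch \emph{light} if $h$ is supported in a closed ball on which $p$ and $p+h$ have mass less than one. Given a light patch, choose a patch $(p^*,h^*)$ on a disjoint ball, with sufficiently small masses and $\int h^*\ne0$. Let $\mu=\int h/\int h^*$. Gluing $p_t$ and $p^*$ shows that
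\begin{equation}\label{eq:comp}
\Theta(p_t,\tau h)=-\Theta(p^*,-\tau\mu h^*)
\end{equation}
for $t$ in a neighborhood of $[0,1]$ and small $|\tau|$. By \eqref{eq:cocycle}, the small increments of the continuous function $t\mapsto\Theta(p,th)$ do not depend on $t$, so this function is linear. The same applies to $(p^*,h^*)$, and \eqref{eq:comp} yields $\Theta(p,h)=\mu\,\Theta(p^*,h^*)$. Any two light patches admit a common choice of $(p^*,h^*)$. Hence there is a constant $c$ with $\Theta(p,h)=c\int h$ for all light patches.

For the score $y_0$, direct computation gives $\Theta(p,h)=\int h$. Therefore $\Theta$ vanishes on light patches for the score $s_0=s-cy_0$. In other words, if $B$ is a ball and $\int_Bq<1$, then $\Psi(q)=\int_Bq\,s_0[q]$ has derivative $\int h\,s_0[q]$ in every direction $h$ supported in $B$.

Fix $p\in\cC$, a point $x_0$, and a ball $B$ around it with $\int_Bp<1/4$. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on an open set $U\ni x_0$, and take $h\in C_c^\infty(U)$ with $|h|<p$. For $1\le\lambda\le2$ let $p^\lambda=p+(\lambda-1)\chi p$ and
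\[
E(\lambda,t)=\Psi(p^\lambda+\lambda th)-\Psi(p^\lambda)=\lambda\int\bigl(p_ts_0[\lambda p_t]-ps_0[\lambda p]\bigr).
\]
The formula for the derivative of $\Psi$ gives $\pd_\lambda E=E/\lambda$, so $E(\lambda,t)=\lambda E(1,t)$. Differentiating at $t=0$, we get $\int h\,s_0[\lambda p]=\int h\,s_0[p]$. Thus $s_0[\lambda p](x_0)=s_0[p](x_0)$, and $s_0$ is homogeneous. Finally, every patch has a light multiple, so $\Theta$ vanishes for $s_0$ on all patches. This is \eqref{eq:F}.
\end{proof}

\subsection{Removal of the normalization}

Let $s=cy_0+s_0$, where $s_0$ is continuous and homogeneous, with no restriction on its growth. We call $s$ \emph{patchwise proper} if
\[
\Gamma(p,h):=\int\bigl\{p\,(s[p+h]-s[p])-ch\bigr\}\ge0
\]
for every patch. This property is preserved under locally uniform limits of $s_0$. Note that $\Gamma(\lambda p,\lambda h)=\lambda\Gamma(p,h)$ for $\lambda>0$.

\begin{lemma}\label{le:patch}
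A score $cy_0+s_0\in\cS_k$ with $s_0$ homogeneous is proper if and only if it is patchwise proper. In that case $c\le0$.
\end{lemma}

\begin{proof}
Suppose that the score is proper, and let $(p,h)$ be a patch supported in a ball $B$, with $\mu=\int h$. On a disjoint ball choose $p^*$ of mass less than one and a test function $h^*$ with $\int h^*=1$. By \eqref{eq:F}, $\Gamma(p^*,\tau h^*)=o(\tau)$. Glue $\eps p$ and $p^*$, and perturb the result by $\eps h-\eps\mu h^*$. For small $\eps>0$, propriety gives
\[
0\le\eps\,\Gamma(p,h)+\Gamma(p^*,-\eps\mu h^*)=\eps\,\Gamma(p,h)+o(\eps),
\]
whence $\Gamma(p,h)\ge0$.

Now let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and equal one on the unit ball. For the converse, take $p,q\in\cP$ and define $\ln q_n=\ln p+\chi(x/n)(\ln q-\ln p)$. Then $q_n\le p+q$, and the functions $s[q_n]$ have a common polynomial bound. By dominated convergence, $\Gamma(p,q_n-p)\to S(p,q)-S(p,p)$.

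For the sign of $c$, let $\varphi$ be a smooth probability density supported inside the unit ball, and take $p=1+n\varphi$ and $p+h=pe^\chi$. By homogeneity, $\Gamma(p,h)$ equals $nc(2-e)$ plus a term that does not depend on $n$. Letting $n\to\infty$ gives $c\le0$.
\end{proof}

\subsection{Smoothing}

We average over translations of $p$ and over multiplications of $p$ by positive functions. Fix $N$ at least as large as all orders under consideration. Let a vector $b\in\R^d$ and the coefficients of a polynomial $\pi$ of degree $N$ on $\R^d$ be random, with a smooth, compactly supported joint density. Put
\[
\omega(x)=\frac{e^{\eps\pi(x)}}{\E\,e^{\eps\pi(x)}},\qquad(Ap)(x)=(\omega p)(x-\eps b).
\]
For a homogeneous function $f$ define
\begin{equation}\label{eq:M}
M_\eps f(x,y)=\E\bigl\{\omega(x)\,f\bigl(x+\eps b,(y_\alpha+(\ln\omega)^{(\alpha)}(x))_{|\alpha|\ge1}\bigr)\bigr\}.
\end{equation}
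Equivalently, $(M_\eps f)[p](x)=\E\{\omega(x)f[Ap](x+\eps b)\}$. The Taylor coefficients of $\pi$ at $x$ arise from those at the origin by an invertible linear map that is smooth in $x$. Hence $M_\eps f(x,y)$ is the integral of $f$ against a test function that depends smoothly on $(x,y)$, with support within distance $O(\eps)$ of $(x,y)$, locally uniformly. In particular, $M_\eps$ extends continuously to distributions and maps them to smooth functions.

\begin{lemma}\label{le:smooth}
\textup{(a)} $M_\eps$ does not raise the order. As $\eps\to0$, $M_\eps f\to f$ locally uniformly if $f$ is continuous, and with all derivatives if $f$ is smooth.

\textup{(b)} If $cy_0+s_0$ is patchwise proper, so is $cy_0+M_\eps s_0$.

\textup{(c)} $TM_\eps K=M_\eps TK$ for every kernel $K$. If $K$ is concave, so is $M_\eps K$.
\end{lemma}

\begin{proof}
Part (a) is immediate from \eqref{eq:M}. Since $\E\,\omega(x)=1$, the quantity $\Gamma(p,h)$ for the new score equals $\E\,\Gamma(Ap,Ah)$ for the old one, which proves (b). If $K$ is smooth, \eqref{eq:grad} gives
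\[
\int h\,(TM_\eps K)[p]=\E\int(Ah)\,(TK)[Ap]=\int h\,(M_\eps TK)[p].
\]
Concavity is preserved because, by the Leibniz rule, the ratios $r_\alpha$ of $\omega p$ are affine functions of those of $p$. For general $K$, both assertions follow on approximating $K$ by ordinary mollification in $(x,r)$, which preserves concavity.
\end{proof}

\subsection{Variational calculus}

Let $s_0$ be smooth and homogeneous. For $p\in\cC$ and $u\in C_c^\infty$, the derivatives of $s_0$ and $r$ along $p(1+tu)$ at $t=0$ are
\[
L_pu=\sum_{|\alpha|\ge1}\frac{\pd s_0}{\pd y_\alpha}[p]\,u^{(\alpha)}\qquad\text{and}\qquad\delta_u=\Bigl(\frac{(pu)^{(\alpha)}}{p}-ur_\alpha\Bigr)_{|\alpha|\ge1}.
\]
Under an integral, the coefficients of $HK$ are evaluated along $p$.

\begin{lemma}\label{le:var}
\textup{(a)} If $cy_0+s_0$ is patchwise proper, then $s_0=Ts_0$.

\textup{(b)} Suppose that $s_0=TK$ with $K$ smooth. Then
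\begin{equation}\label{eq:sym}
\int p\,u\,L_pv=\int p\,HK(\delta_u,\delta_v)\qquad(u,v\in C_c^\infty),
\end{equation}
and $cy_0+s_0$ is patchwise proper if and only if
\begin{equation}\label{eq:second}
\int p\,\{HK(\delta_u)+cu^2\}\le0\qquad(p\in\cC,\ u\in C_c^\infty).
\end{equation}
\end{lemma}

\begin{proof}
(a) The function $t\mapsto\Gamma(p,tpu)$ has a minimum at zero, so $\int pL_pu=0$. Now \eqref{eq:grad} with $K=s_0$ and $h=pu$ shows that $Ts_0=s_0$.

(b) The ratios of $p_t=p(1+tu)$ are $r+t\delta_u/(1+tu)$. Taylor expansion gives the pointwise identity
\begin{equation}\label{eq:persp}
\frac{d^2}{dt^2}\bigl(p_tK[p_t]\bigr)\Big|_{t=0}=p\,HK(\delta_u).
\end{equation}
By \eqref{eq:grad}, the left side of \eqref{eq:sym} is the mixed second derivative of the functional in the directions $pu$ and $pv$. So \eqref{eq:sym} follows by polarization. Taking $u=1$ near the support of $v$, we get $\int pL_pv=0$. For a patch, put $u_t=h/p_t$, so that $p=p_t(1-tu_t)$. Then
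\[
\frac{d}{dt}\Gamma(p,th)=\int\{p\,(L_{p_t}u_t+cu_t)-ch\}=-t\int p_t\,(u_tL_{p_t}u_t+cu_t^2).
\]
Integration over $[0,1]$ shows that \eqref{eq:second} is sufficient, and small $t$ shows that it is necessary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:all} and Theorem \ref{th:range}(a)]
Lemmas~\ref{le:log} and~\ref{le:patch} give the decomposition and the sign of $c$. By Lemmas~\ref{le:smooth} and~\ref{le:var}, the operator $L_p$ belonging to $M_\eps s_0$ is formally symmetric in $L^2(p)$. Taking the adjoint multiplies the coefficients of order $k$ by $(-1)^k$, so they vanish if $k$ is odd. Then $M_\eps s_0$ has order $k-1$, and so has its limit $s_0$.

If $s=cy_0+TK$ with $c\le0$ and $K$ concave, then $cy_0+TM_\eps K$ is patchwise proper by \eqref{eq:second}. It converges to $s$ locally uniformly, and Lemma~\ref{le:patch} shows that $s$ is proper.
\end{proof}

\subsection{Construction of the kernel}\label{sec:constr}

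Let $s_0(x,z,Z)$ be smooth, with $cy_0+s_0$ patchwise proper. Let the symmetric matrix $a$ be the gradient of $s_0$ in $Z$, so that $L_pu=\tr(a\nabla^2u)+\nabla_zs_0\cdot\nabla u$. The difference between $L_p$ and $u\mapsto p^{-1}\dv(pa\nabla u)$ is symmetric and has only first-order terms. Hence it vanishes, that is,
\begin{equation}\label{eq:helm}
\pd_{z_i}s_0=\sum_j(D_j+z_j)\,a_{ij}\qquad(i=1,\dots,d).
\end{equation}
Condition \eqref{eq:second} now reads $\int p\,\nabla u^\top a\nabla u\ge c\int pu^2$. Insert $u=\chi(x)\cos(n\,\xi\cdot x)$ with $\chi\in C_c^\infty$, divide by $n^2$, and let $n\to\infty$. This shows that $a$ is positive semidefinite everywhere.

We claim that $a$ does not depend on $Z$. Let $\pd^\xi$ denote differentiation in $Z$ in the direction $\xi\xi^\top$. In \eqref{eq:helm}, take the third derivatives of $\ln p$ to be $\lambda\xi_j\xi_l\xi_m$. The coefficient of $\lambda$ is $\sum_j\xi_j\pd^\xi a_{ij}$, and it must vanish. Multiplying by $\xi_i$ and summing gives $(\pd^\xi)^2s_0=0$. Therefore, for any $\eta$, the function $\pd^\eta s_0=\eta^\top a\eta$ is affine on each line $Z+t\xi\xi^\top$. Being nonnegative, it is constant there. The matrices $\xi\xi^\top$ span the symmetric matrices, which proves the claim. Thus
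\begin{equation}\label{eq:affine}
s_0=\tr(a(x,z)Z)+f(x,z).
\end{equation}

Separating the linear and constant terms in $Z$, we obtain from \eqref{eq:helm} that
\begin{equation}\label{eq:compat}
2\pd_{z_i}a_{jl}=\pd_{z_l}a_{ij}+\pd_{z_j}a_{il},\qquad\pd_{z_i}f=\sum_j(\pd_{x_j}+z_j)\,a_{ij}.
\end{equation}
Adding $\pd_{z_i}a_{jl}$ to both sides of the first equation shows that $\pd_{z_i}a_{jl}$ is symmetric in $i,j,l$. So $a(x,\cdot)$ is a Hessian, and
\begin{equation}\label{eq:K}
K(x,z)=f(x,0)-\int_0^1(1-t)\,z^\top a(x,tz)\,z\,dt
\end{equation}
satisfies $\nabla_z^2K=-a$ and $\nabla_zK=-\int_0^1a(x,tz)z\,dt$. Moreover,
\begin{equation}\label{eq:f}
f=K-z\cdot\nabla_zK-\dv_x\nabla_zK,
\end{equation}
because the two sides agree at $z=0$ and have the same $z$-gradient by \eqref{eq:compat}.

\subsection{Completion of the proof of Theorem \ref{th:two}}

Let $s\in\cS_3$ be proper. By Proposition~\ref{pr:all}, $s=cy_0+s_0$ with $c\le0$ and $s_0$ of order two. Section~\ref{sec:constr} applies to $M_\eps s_0$ and yields $a_\eps$, $f_\eps$ and $K_\eps$. In the limit, $s_0$ has the form \eqref{eq:affine}, with $a_\eps\to a$ and $f_\eps\to f$ locally uniformly. The functions $a$ and $f$ inherit continuity and polynomial growth from $s$, and $a$ is positive semidefinite. Define $K$ by \eqref{eq:K}. Then $K_\eps\to K$ locally uniformly together with the first two $z$-derivatives, and $\dv_x\nabla_zK_\eps$ converges locally uniformly by \eqref{eq:f}. Hence $K\in\cK$, $K$ is concave in $z$, and \eqref{eq:s} holds.

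Conversely, let $s$ be given by \eqref{eq:s}, and write $z_q=\nabla\ln q$. The chain rule
\[
\dv\{\nabla_zK(x,z_q(x))\}=(\dv_x\nabla_zK)(x,z_q)+\tr\{\nabla^2\ln q\;\nabla_z^2K(x,z_q)\}
\]
holds in the sense of distributions, as is seen by mollifying $K$. Integrate it against $p(x)\chi(x/n)$, with $\chi$ as in Lemma~\ref{le:patch}, and let $n\to\infty$. The result is
\begin{equation}\label{eq:breg}
S(p,q)-S(p,p)=-c\int p\ln\frac pq+\int p\,\bigl\{K(x,z_q)+\nabla_zK(x,z_q)\cdot(z_p-z_q)-K(x,z_p)\bigr\}.
\end{equation}
Both terms are nonnegative, which completes (a).

If $p\ne q$, then $z_p\ne z_q$ on a nonempty open set, and the first claim in (b) follows. For $d=1$, the region strictly between the graphs of $z_p$ and $z_q$ is open and nonempty, and the last integral is positive if $\pd_z^2K<0$ somewhere in it. Suppose instead that $c=0$ and $\pd_z^2K=0$ on an open rectangle $I\times J$. Choose $p\in\cP$ with $z_p\in J$ on a subinterval of $I$. Let $q=p+h$, where $h\ne0$ is supported in that subinterval, is small in $C^1$, and has integral zero. Then \eqref{eq:breg} vanishes. \qed

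\section{Remaining proofs and examples}\label{sec:rest}

The right side of \eqref{eq:s} is $cy_0+TK$, so Theorem~\ref{th:range} is proved for $k\le3$. Section~\ref{sec:four} settles the remaining positive case. The negative statements follow from Example~\ref{ex:log} for part (b), and from Examples~\ref{ex:rot} and~\ref{ex:six} for part (c).

\subsection{Kernels on the line}

Let $d=1$, $z=r_1$ and $\tD=D+z$. Then $p\,(\tD\psi)[p]=(p\,\psi[p])'$, so $T\tD=0$ by \eqref{eq:grad}. Fix a smooth, compactly supported probability density $\kappa$ on $\R$. Let $I_jf$ be the primitive of $f$ in the variable $r_j$, with the lower limit of integration averaged against $\kappa$. The transpose of $I_j$ preserves test functions, so $I_j$ is a continuous right inverse of $\pd_j$ on distributions.

\begin{lemma}\label{le:red}
Let $K$ be a kernel of order $m\ge2$ such that $TK$ has order less than $2m$.
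\begin{enumerate}
\item[(a)] The kernel $K-\tD I_{m-1}\pd_mK$ has order $m-1$ and also generates $TK$.
\item[(b)] If $K$ is concave, then a concave kernel of order $m-1$ generates $TK$.
\item[(c)] If $TK=0$, then $K=\tD\psi$ for a kernel $\psi$ of order $m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $r_{2m}$ in $TK$ is $(-1)^m\pd_m^2K$, so $\pd_mK$ has order $m-1$. For any $\psi$ of that order, $\pd_m\tD\psi=\pd_{m-1}\psi$. This proves (a). If $K$ is concave, $\pd_m^2K=0$ forces $\pd_j\pd_mK=0$ for all $j$, so $\pd_mK=A(x)$. Then $K-\tD(Ar_{m-1})=K-A'r_{m-1}-Ar_m$ serves in (b). For (c), repeated use of (a) leads to a kernel of order one, which again is affine, say $A(x)r_1+B(x)$. It generates $B-A'=0$, and so it equals $\tD A$.
\end{proof}

We also need the effect of $\tD$ on Hessians. Let $g=\sqrt p\,\delta_u$. Linearizing $r_j'=r_{j+1}-zr_j$ shows that $(g_1,g_2)$ has the derivative
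\begin{equation}\label{eq:gdot}
\dot g=\bigl(g_2-\tfrac32zg_1,\ g_3-\tfrac12zg_2-r_2g_1\bigr).
\end{equation}
We use \eqref{eq:gdot} as the definition of $\dot g$ for any $g\in\R^3$. Let $\psi$ have order two and Hessian form $W$, which acts on the first two components of $g$. Applying \eqref{eq:persp} to $p\,\tD\psi=(p\psi)'$ gives
\begin{equation}\label{eq:gauge}
H(\tD\psi)(g)=(DW)(g,g)+2W(g,\dot g).
\end{equation}
This holds for smooth $\psi$, and by continuity for distributions.

\subsection{Homogeneous scores of order four on the line}\label{sec:four}

By Proposition~\ref{pr:all}, the case $k=5$ reduces to $k=4$. Suppose first that $s$ is smooth, homogeneous, patchwise proper and of order four. Starting from $s=Ts$, two applications of Lemma~\ref{le:red}(a) give a smooth kernel $K^0$ of order two with $TK^0=s$. Put $Q=-HK^0$. For functions $z$ and $v$, and $p>0$ with $p'=zp$, let
\[
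J_I=\int_Ip\;Q\bigl((v,v'+2zv)\bigr)\,dx,
\]
where the coefficients of $Q$ are evaluated at $(x,z,z'+z^2)$. Since $\delta_u=(v,v'+2zv)$ for $v=u'$, condition \eqref{eq:second} says that $J_\R\ge0$ whenever $v\in C_c^\infty$ and $\int v=0$. The last restriction can be dropped: add a compensating bump to $v$ on a disjoint interval, and redefine $p$ to be an arbitrarily small constant there. By mollification, $J_\R\ge0$ for all \emph{admissible} pairs, meaning that $z$ and $v$ are continuous and piecewise $C^1$, and $v$ has compact support.

Define
\[
w(a,\zeta)=\inf\bigl\{J_{[a,\infty)}:\ (z,v)\text{ admissible},\ z(a)=\zeta,\ p(a)=v(a)=1\bigr\}.
\]
The competitors are the pairs $(\zeta+z(\cdot-a),v(\cdot-a))$, where $(z,v)$ competes at $(0,0)$. Thus $w$ is an infimum of continuous functions, hence measurable. Fix $\chi\in C_c^\infty$ with $\chi(0)=1$. The pair $z=\zeta+\lambda(x-a)$, $v=\chi(x-a)$ is a competitor, and its left half can be joined to any other competitor. For this pair, therefore, $-J_{(-\infty,a]}\le w(a,\zeta)\le J_{[a,\infty)}$. Averaging over $\lambda$ against $\kappa$ gives continuous bounds
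\begin{equation}\label{eq:bounds}
w^-\le w\le w^+ .
\end{equation}

Given real $r_2$ and $\nu$, put $\lambda=r_2-\zeta^2$ and $\mu=\nu-2\zeta$. Follow $z=\zeta+\lambda(x-a)$ and $v=e^{\mu(x-a)}$ on $[a,a+\tau]$, and continue arbitrarily. As $J$ is linear in $p$ and quadratic in $v$,
\[
w(a,\zeta)\le J_{[a,a+\tau]}+e^{\zeta\tau+\lambda\tau^2/2+2\mu\tau}\,w(a+\tau,\zeta+\lambda\tau).
\]
Subtract $w(a,\zeta)$, divide by $\tau$, and let $\tau\downarrow0$ in the sense of distributions in $(a,\zeta,r_2)$. After renaming the variables, we obtain
\[
Q\bigl((1,\nu)\bigr)+\{\pd_x+(r_2-z^2)\pd_z-3z+2\nu\}\,w\ge0 .
\]
By \eqref{eq:gauge}, the left side is $-HK((1,\nu))$ for the kernel
\begin{equation}\label{eq:K4}
K=K^0-\tD I_1^2w .
\end{equation}
The multiples of the vectors $(1,\nu)$ are dense in $\R^2$. Hence $K$ is concave, and $TK=s$.

If $s\in\cS_4$ is homogeneous and proper but not smooth, apply the construction to $M_\eps s$. The map $s\mapsto K^0$ is continuous on distributions, so $K^0_\eps$ and $Q_\eps$ converge. For each $\tau$, the map
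\[
(a,\zeta,\lambda)\mapsto\bigl(a+\tau,\ \zeta+\lambda\tau,\ \lambda+(\zeta+\lambda\tau)^2\bigr)
\]
is a diffeomorphism of $\R^3$. Hence the integral of $w_\eps^\pm$ against a test function is a sum of integrals of the entries of $Q_\eps$ against fixed test functions, and $w^\pm_\eps$ converge as distributions. By \eqref{eq:bounds}, the nonnegative functions $w_\eps-w_\eps^-$ are locally bounded in $L^1$, so a subsequence converges to a measure. Along it, the kernels \eqref{eq:K4} converge to a concave kernel that generates $s$. \qed

\subsection{Counterexamples}

In the examples we work with $G=-K$. By Lemmas~\ref{le:patch} and~\ref{le:var}, a polynomial score $cy_0-TG$ is proper if and only if $\int p\,HG(\delta_u)\ge c\int pu^2$ for all $p$ and $u$.

\begin{example}[Order four, any dimension]\label{ex:log}
Let a prime denote $\pd/\pd x_1$, and put $\rho_1=p'/p$, $\rho_2=p''/p$ and
\[
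G=\rho_2^2+\rho_1^4-\rho_1^2 .
\]
With $v=u'$ we have $HG(\delta_u)=2(v'+2\rho_1v)^2+12\rho_1^2v^2-2v^2$. Since
\[
2\int pv^2=-2\int pu\,(v'+\rho_1v)\le\int p\,\{u^2+2(v'+2\rho_1v)^2+2\rho_1^2v^2\},
\]
the score $-y_0-TG$ is proper, and $s=-2y_0-TG$ is strictly proper. If $s$ had a concave kernel, so would $-TG$, which would then be proper. But for $p=1$ and $u=\chi(x/n)$ with $0\ne\chi\in C_c^\infty$, the integral $\int HG(\delta_u)=2\int(v'^2-v^2)$ is negative for large $n$. In particular, the homogeneous part of a proper score need not be proper.
\end{example}

\begin{example}[Homogeneous, order four, $d\ge2$]\label{ex:rot}
Let $X=x_1\pd_{x_2}-x_2\pd_{x_1}$ be the derivative with respect to the polar angle $\theta$ in the first two coordinates. The quantities $\rho_1=Xp/p$ and $\rho_2=X^2p/p$ are linear in $r$, with coefficients polynomial in $x$. Put
\[
G_\eta=8\rho_2^2+3\rho_1^4-\rho_1^2+\eta\,|\nabla\ln p|^2 .
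\]
With $g=\sqrt p\,Xu$,
\[
p\,HG_0(\delta_u)=16\bigl(Xg+\tfrac32\rho_1g\bigr)^2+16\bigl(\tfrac32\rho_1g\bigr)^2-2g^2\ge8(Xg)^2-2g^2 .
\]
The orbits of $X$ are circles. On each of them $Xu$ has a zero, so Wirtinger's inequality gives $\int(Xg)^2d\theta\ge\frac14\int g^2d\theta$. Thus $-TG_0$ is proper. The score $-TG_\eta$ adds $\eta$ times the Hyv\"arinen score, and it is strictly proper for $\eta>0$.

By \eqref{eq:sym}, the linearization of $TG_\eta$ at $p=1$ is $L=16X^4+2X^2-2\eta\Delta$. Let $\chi\ne0$ be a real test function that does not depend on $\theta$ and vanishes near $\{x_1=x_2=0\}$, and consider the multivalued function $U=\chi e^{i\theta/4}$. Its branches differ by constant factors of modulus one, so all products $\overline{U^{(\alpha)}}U^{(\beta)}$ are single-valued test functions. Fix $\eta>0$ so small that
\begin{equation}\label{eq:neg}
\int\overline U\,LU=-\frac1{16}\int\chi^2+2\eta\int|\nabla U|^2<0 .
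\end{equation}

Suppose that $TG_\eta=T\widetilde G$ for a convex kernel $\widetilde G$. Let $L^\eps$ be the linearization of $M_\eps TG_\eta=TM_\eps\widetilde G$ at $p=1$. By \eqref{eq:sym}, $L^\eps v=\sum(-1)^{|\alpha|}(A_{\alpha\beta}v^{(\beta)})^{(\alpha)}$, where the matrix $A(x)$ is positive semidefinite. Partial integration involves only single-valued products, and it gives $\int\overline UL^\eps U\ge0$. The coefficients of $L^\eps$ converge locally uniformly to those of $L$, contradicting \eqref{eq:neg}.
\end{example}

\begin{example}[Homogeneous, order six, $d=1$]\label{ex:six}
With $z=r_1$, let
\[
G_\eta=(r_3-r_2+z)^2+(r_2+z-1)^4+(r_2-z+1)^4+z^4-\eta z^2 .
\]
We show that for small $\eta>0$ the score $-TG_\eta$ is strictly proper and has no concave kernel.

\emph{Propriety.} Writing $\sigma=g_3-g_2+g_1$, we have
\[
HG_0(g)=2\sigma^2+12\bigl\{(r_2+z-1)^2(g_2+g_1)^2+(r_2-z+1)^2(g_2-g_1)^2+z^2g_1^2\bigr\}.
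\]
Let $(g_1,g_2)=R(\cos\theta,\sin\theta)$ with $R>0$. At most one of $g_2+g_1$, $g_2-g_1$ and $g_1$ vanishes, and their three coefficients have no common zero. So, up to scaling of $g$, the zeros of $HG_0$ with $R>0$ are as follows, with $\dot g$ from \eqref{eq:gdot}:
\[
\begin{array}{c|c|c}
(z,r_2)&g&\dot g\\\hline
(0,1)&(1,1,0)&(1,-1)\\
(0,-1)&(1,-1,-2)&(-1,-1)\\
(1,0)&(0,1,1)&(1,1/2)
\end{array}
\]
In each case $\theta$ is a multiple of $\pi/4$, and $g_1\dot g_2-g_2\dot g_1=-R^2$. The function $V(g_1,g_2)=-\frac18R^2\sin8\theta$ is $C^1$ on $\R^2$, and it follows that $\dot V=\nabla V\cdot\dot g$ equals $R^2$ at these zeros.

Restrict to $R=1$. Then $\dot V$ grows at most linearly in $(z,r_2,\sigma)$. On the other hand, $HG_0$ grows quadratically, uniformly in $\theta$. Indeed, two of the three linear forms in $g$ are always bounded away from zero, and any two of their coefficients have independent linear parts. Hence the set $\{HG_0+\dot V\le1/2\}$ is compact, and $HG_0>0$ on it. By homogeneity, there is a constant $C\ge1$ such that
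\[
C\,HG_0(g)+\dot V\ge R^2/2
\]
for all $z$, $r_2$ and $g$. Along $g=\sqrt p\,\delta_u$, the term $\dot V$ is the derivative of a compactly supported function. Therefore $\int p\,HG_0(\delta_u)\ge(2C)^{-1}\int g_1^2$, and $-TG_\eta$ is proper for $\eta=1/(4C)$. Decreasing $\eta$ adds a multiple of the Hyv\"arinen score, which makes it strictly proper.

\emph{No concave kernel.} Let $\eta>0$, and suppose that a convex kernel generates $TG_\eta$. By Lemma~\ref{le:red}(b) and (c), we may take it to be $G_\eta+\tD\psi$ with $\psi$ of order two. By \eqref{eq:gauge}, the Hessian $W$ of $\psi$ satisfies
\begin{equation}\label{eq:lmi}
HG_\eta(g)+\bigl(\{\pd_x+(r_2-z^2)\pd_1+(r_3-zr_2)\pd_2\}W\bigr)(g,g)+2W(g,\dot g)\ge0
\end{equation}
for all $g\in\R^3$. The left side is affine in $r_3$, so its slope vanishes: $\pd_2W=0$. As $W$ is a Hessian, this also gives $\pd_1W_{12}=\pd_1W_{22}=0$. Now \eqref{eq:lmi} is a positive semidefinite form in $g$, polynomial in $r_2$, whose coefficients are distributions in $(x,z)$. We may therefore substitute a smooth function of $z$ for $r_2$ and a vector of test functions of $(x,z)$ for $g$, and integrate.

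Let $\chi(x,z)$ be a test function, and let a prime denote $\pd_x$. Put $A=(\chi,\chi'+\frac32z\chi)$ and $B=(0,\chi)$. We make the two substitutions
\[
r_2^\pm=z^2\pm1,\qquad(g_1^\pm,g_2^\pm)=A\pm B,\qquad\dot g^\pm=(A'-B)\pm(B'+A).
\]
The first component of the last equation agrees with \eqref{eq:gdot}, and the second defines $g_3^\pm$. Add the two integrated inequalities. The terms containing $\pd_1W$ are $\pm\chi^2\pd_1W_{11}$, and they cancel. Moreover,
\[
\sum_\pm W(g^\pm,\dot g^\pm)=2W(A,A')+2W(B,B')=\sum_\pm W(g^\pm,\pd_xg^\pm),
\]
so the remaining terms in $W$ form an $x$-derivative and integrate to zero. We are left with
\begin{equation}\label{eq:cert}
\sum_\pm\iint HG_\eta(g^\pm)\big|_{r_2=r_2^\pm}\,dx\,dz\ge0 .
\end{equation}
Take $\chi=\chi_0(x/n)\chi_0(nz)$, where $\chi_0\in C_c^\infty$ and $\int\chi_0^2=1$. The support of $\chi$ has constant area. On it, $(z,r_2^\pm)=(0,\pm1)+O(1/n)$ and $g^\pm=\chi\cdot(1,\pm1,-1\pm1)+O(1/n)$. These are the first two zeros in the table. So the left side of \eqref{eq:cert} tends to $-4\eta$, a contradiction.
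\end{example}

This completes the proof of Theorem~\ref{th:range}.

\subsection{Proof of Theorem \ref{th:undec}}

We use the following form of the theorem of Davis, Putnam, Robinson and Matiyasevich [Matiyasevich (1993)]. There is a polynomial $P(a,n_1,\dots,n_\ell)$ with integer coefficients such that no algorithm decides, given $a\in\mathbb N$, whether $P(a,\cdot)$ has a zero in $\mathbb Z^\ell$.

Let $d=2\ell+1$, $m=1+2\deg P$ and $k=2m$. For $1\le j\le\ell$, let $X_j$ be the derivative with respect to the polar angle $\theta_j$ in the coordinates $(x_{2j-1},x_{2j})$, and let $X_0=\pd_{x_d}$. These vector fields commute. Given $a$, the polynomial $E(n)=P(a,n)P(a,-n)$ is even. Hence $\Lambda=E(-iX_1,\dots,-iX_\ell)$ is a polynomial in the $X_j$ with integer coefficients. It multiplies $e^{in\cdot\theta}$ by $E(n)$.

For multi-indices $\alpha=(\alpha_0,\dots,\alpha_\ell)$ with $1\le|\alpha|\le m$, put $\rho_\alpha=X^\alpha p/p$, which is linear in $r$. Let $g_\alpha$ be $\sqrt p$ times the derivative of $\rho_\alpha$ along $p(1+tu)$ at $t=0$. As in \eqref{eq:gdot},
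\[
X_j\rho_\alpha=\rho_{\alpha+e_j}-\rho_{e_j}\rho_\alpha,\qquad X_jg_\alpha=g_{\alpha+e_j}-\tfrac12\rho_{e_j}g_\alpha-\rho_\alpha g_{e_j}\qquad(|\alpha|<m).
\]
By induction,
\[
\Lambda g_{e_0}=\lambda\cdot g+b(\rho)\cdot g,
\]
where $\lambda$ is the coefficient vector of $\Lambda X_0$, and $b$ is a computable vector of rational polynomials with $b(0)=0$. From its coefficients we compute positive integers $M,N$ with $|b(\rho)|^2\le M(|\rho|^2+|\rho|^{2N})$. Define
\[
G=2(\lambda\cdot\rho)^2-\rho_{e_0}^2+M\bigl(|\rho|^4+|\rho|^{2N+2}\bigr).
\]
Then $-TG$ is a homogeneous score of order $k$ and a rational polynomial, computable from $a$. For $j\ge1$, the Hessian of $|\rho|^{2j+2}$ is at least $4|\rho|^{2j}$ times the identity. Therefore
\[
p\,HG(\delta_u)\ge4(\lambda\cdot g)^2+4(b\cdot g)^2-2g_{e_0}^2\ge2(\Lambda g_{e_0})^2-2g_{e_0}^2 .
\]

If $P(a,\cdot)$ has no integer zero, then $|E|\ge1$ on $\mathbb Z^\ell$. By Parseval's identity in the angles, the right side has a nonnegative integral, and $-TG$ is proper.

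If $P(a,n)=0$, take $p=1$ and $u=\chi\cos(n\cdot\theta)$, where the test function $\chi\ne0$ does not depend on the angles and vanishes near each set $\{x_{2j-1}=x_{2j}=0\}$. Then $\rho=0$ and $\Lambda X_0u=0$, so $\int HG(\delta_u)=-2\int(X_0u)^2<0$. Thus $-TG$ is proper if and only if $P(a,\cdot)$ has no integer zero. \qed

\section{Discussion}\label{sec:disc}

At order two, which is the order used in score matching, choosing a continuous local proper score amounts to choosing a weight for the logarithmic score and a concave function of $\nabla\ln p$ at each point. This is so in every dimension. Higher orders admit other sources of propriety. The logarithmic score can compensate for an improper homogeneous part, and an inequality along closed curves can compensate for a lack of concavity. From order six on, even homogeneous, translation-invariant scores on the line can be proper without having a concave kernel.

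Several questions remain. We have assumed continuity, which excludes, for instance, the score generated by Huber's function. We have not determined whether the concave kernel of Section~\ref{sec:four} can always be chosen to be a function. Finally, Example~\ref{ex:rot} and Theorem~\ref{th:undec} rely on explicit dependence on $x$. It would be interesting to know whether there is a translation-invariant homogeneous counterexample of order four in the plane, and whether propriety is decidable for polynomial scores on the line.

\begin{thebibliography}{99}

\bibitem{Ber} Bernardo, J. M. (1979). Expected information as expected utility. \emph{Ann. Statist.} \textbf{7} 686--690.

\bibitem{Dac} Dacorogna, B. (1987). Convexity of certain integrals of the calculus of variations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{107} 15--26.

\bibitem{DM} Dayawansa, W. P. and Martin, C. F. (1999). A converse Lyapunov theorem for a class of dynamical systems which undergo switching. \emph{IEEE Trans. Automat. Control} \textbf{44} 751--760.

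\bibitem{Ehm} Ehm, W. (2011). Unbiased risk estimation and scoring rules. arXiv:1105.2165.

\bibitem{EG} Ehm, W. and Gneiting, T. (2012). Local proper scoring rules of order two. \emph{Ann. Statist.} \textbf{40} 609--637.

\bibitem{GR} Gneiting, T. and Raftery, A. E. (2007). Strictly proper scoring rules, prediction, and estimation. \emph{J. Amer. Statist. Assoc.} \textbf{102} 359--378.

\bibitem{HN} Hatami, H. and Norine, S. (2011). Undecidability of linear inequalities in graph homomorphism densities. \emph{J. Amer. Math. Soc.} \textbf{24} 547--565.

\bibitem{Hyv} Hyv\"arinen, A. (2005). Estimation of non-normalized statistical models by score matching. \emph{J. Mach. Learn. Res.} \textbf{6} 695--709.

\bibitem{KY} Kim, S. and Yan, B. (2023). On integral convexity, variational solutions and nonlinear semigroups. arXiv:2312.05825.

\bibitem{Mat} Matiyasevich, Yu. V. (1993). \emph{Hilbert's Tenth Problem}. MIT Press, Cambridge, MA.

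\bibitem{Olv} Olver, P. J. (1993). \emph{Applications of Lie Groups to Differential Equations}, 2nd ed. Springer, New York.

\bibitem{Par} Parry, M. (2016). Extensive scoring rules. \emph{Electron. J. Stat.} \textbf{10} 1098--1108.

\bibitem{PDL} Parry, M., Dawid, A. P. and Lauritzen, S. (2012). Proper local scoring rules. \emph{Ann. Statist.} \textbf{40} 561--592.

\bibitem{SMS} Shetty, N., Mahajan, S. and Seelamantula, C. S. (2026). Generalised score matching on convex domains. arXiv:2609.11521.

\bibitem{Tar} Tarski, A. (1951). \emph{A Decision Method for Elementary Algebra and Geometry}, 2nd ed. Univ. California Press, Berkeley.

\bibitem{Wil} Willems, J. C. (1972). Dissipative dynamical systems. Part I: General theory. \emph{Arch. Ration. Mech. Anal.} \textbf{45} 321--351.

\end{thebibliography}

\end{document}
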